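# Global Stability of Uniform Motion and Its Loss in the Rice-Ruina Model of Many Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-static Rice-Ruina friction model for any number of elastically coupled blocks with arbitrary normal loads. An explicit Lyapunov function shows that uniform sliding attracts every solution whenever it is linearly stable. The same holds for a frictional patch between two elastic half-spaces. For connected spring networks we also determine the character of the transition. If the driving springs are proportional to the loads, all motions synchronize at the threshold, and the abrupt transition of one block persists. In every other network the Hopf bifurcation is supercritical, with a leading amplitude given in closed form. Just past the threshold, the small cycle then attracts almost every initial state.

## 1 Introduction

The laws of Amontons and Coulomb describe dry friction by two constants, one for rest and one for motion. At very small velocities this is not enough, because the contacts strengthen with age and are renewed by slip. The rate and state laws of Dieterich, Ruina and Rice [1–3] account for this memory, and they are now standard in earthquake mechanics. Here we use the version known as the aging law.

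For one block pulled by a spring, with inertia neglected, the theory is complete. Uniform motion is linearly stable above a critical stiffness [2,3]. Ranjith and Rice [4] showed that above this stiffness every solution tends to uniform motion. At the critical value all other solutions are periodic, and below it their velocity is unbounded. This agreement of linear and global stability is delicate. It fails for the slip law [5] and for laws arbitrarily close to the aging law [6].

Real interfaces have many contacts. Szkutnik and Kułakowski [7] found that the Hopf bifurcation of one block is degenerate, so that uniform motion passes directly into stick-slip. They proved that two identical blocks have the same linear threshold as one, observed synchronization numerically, and asked about larger numbers of blocks. The linear part of this question is settled by decomposition into elastic modes, which has also been carried out for continuous faults [3,6,8,9].

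Large perturbations couple the modes, and less is known about them. Self-similar solutions with diverging velocity exist on faults above a second, larger critical size [8–11]. Simulations show slow oscillations between the two sizes [9,12]. These works concern particular solutions. To our knowledge, it has not been proved, even for two blocks, that linear stability excludes a runaway started by a large perturbation.

Our aim is to determine the fate of all solutions for any number of blocks. We prove that linear stability implies global stability for every symmetric elastic coupling, and also for a continuous patch. We then show that the direct transition of [7] is exceptional. Unless the driving springs are exactly proportional to the loads, the oscillations grow continuously from zero, with no change in the friction law.

Section 2 gives the equations. Section 3 constructs the Lyapunov function and treats the stable and critical cases. Sections 4 and 5 describe the transition, first locally and then globally. Section 6 deals with the continuous interface, and Section 7 concludes.

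## 2 The equations of Rice and Ruina for N blocks

Block $i$ has position $x_i$, contact age $\Phi_i$ and normal load $W_i>0$. The equations are

$$
-\frac1{W_i}\sum_jK_{ij}(x_j-Vt)=\mu_0+B\ln\frac{\Phi_i}{\Phi_0}+A\ln\frac{\dot x_i}{V_0},\qquad
\dot\Phi_i=1-\frac{\dot x_i\Phi_i}{D_0}. \tag{1}
$$

Here $V>0$ is the driving velocity, $D_0$ is the memory length, $B>A>0$ are material constants, and $\mu_0,\Phi_0,V_0$ are reference values. The stiffness matrix $K$ is symmetric and positive definite.

We measure time in units of $D_0/V$ and put $v_i=\dot x_i/V$ and $\theta_i=V\Phi_i/D_0$. Let $D_0u_i$ be the displacement from uniform motion. Products and functions of vectors are taken componentwise, and a number also denotes the corresponding constant vector. With

$$
b=\frac BA-1,\qquad S_{ij}=\frac{D_0K_{ij}}{(B-A)W_i},\qquad M=S-I,
$$

Eqs. (1) become

$$
\ln v+(1+b)\ln\theta=-bSu,\qquad \dot u=v-1,\qquad\dot\theta=1-v\theta. \tag{2}
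$$

We write $\Omega=v\theta$, $\eta=\ln\Omega$, $z=\ln\theta$ and $r=1/\theta$. Then $\dot z=r-v$, and

$$
\dot\theta=1-\Omega,\qquad \dot\eta=b\,[\,1-r-M(v-1)\,]. \tag{3}
$$

The phase space is $v,\theta>0$. Uniform motion is the fixed point $v=\theta=1$.

Let $\langle f\rangle=\sum_iw_if_i$, where $w_i=W_i/\sum_jW_j$. The matrix $S$ is self-adjoint for the scalar product $\langle fg\rangle$. Denote its eigenvalues by $0<s_1\le\dots\le s_N$, and orthonormal eigenvectors by $\psi_j$. The linearization of (3) is $\ddot z+bM\dot z+bSz=0$, with characteristic equations

$$
\lambda^2+b(s_j-1)\lambda+bs_j=0. \tag{4}
$$

This gives the known criterion [3,6]: uniform motion is linearly stable for $s_1>1$ and unstable for $s_1<1$.

We call the system a *network* if

$$
(Kx)_i=k_ix_i+\sum_jk_{ij}(x_i-x_j),
$$

where the driving springs $k_i\ge0$ are not all zero, and the springs $k_{ij}=k_{ji}\ge0$ form a connected graph. By the Perron–Frobenius theorem, $s_1$ is then simple and we may take $\varphi:=\psi_1>0$.

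A network is *proportional* if $k_i/W_i$ does not depend on $i$. This is equivalent to $\varphi=1$. Its threshold is $k_i/W_i=(B-A)/D_0$, as for one block. The system of [7] is a proportional network with $N=2$.

## 3 Stability of the uniform motion

In this section $s_1\ge1$, so $M$ is positive semidefinite. We replace $\eta$ by a new variable $p>0$, defined implicitly by

$$
\eta=\ln p+M(p-1). \tag{5}
$$

Equation (5) says that $p$ is a critical point of

$$
\langle p\ln p-p-\eta p\rangle+\tfrac12\langle(p-1)M(p-1)\rangle .
$$

This function is strictly convex, tends to infinity with $|p|$, and has inward slope $-\infty$ on the boundary of the positive orthant. Hence $p$ exists and is unique. The Hessian $\operatorname{diag}(1/p)+M$ is invertible, so the change of variables is smooth in both directions.

Put $q=p-1$ and $m=Mq$, so that $\Omega=pe^m$. We use the nonnegative functions

$$
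h(x)=x-1-\ln x,\qquad E(x)=e^x-1-x,
$$

and define

$$
L=\Big\langle b\,h(\theta)+h(p)+\tfrac12qm\Big\rangle. \tag{6}
$$

The function $h$ is Volterra's. For one block at threshold, $L$ reduces to the first integral of [4], up to constants. In general $L$ vanishes only at the fixed point, and its sublevel sets are compact.

By (5), the last two terms of (6) have time derivative $\langle q(\dot p/p+M\dot p)\rangle=\langle q\dot\eta\rangle$. Using (3) and the self-adjointness of $M$, we get

$$
\dot L/b=\big\langle(1-r)(1-\Omega)+q(1-r)-m(v-1)\big\rangle
=\big\langle(1-r)(p-\Omega)-m(v-1)\big\rangle .
$$

Since $r\Omega=v$ and $rp=ve^{-m}$, the last expression equals

$$
\big\langle p(1-e^m)+m+v(1-e^{-m}-m)\big\rangle .
$$

We obtain the exact identity

$$
\dot L=-b\,\mathcal D,\qquad
\mathcal D=\langle qMq\rangle+\langle pE(m)\rangle+\langle vE(-m)\rangle\ge0. \tag{7}
$$

Thus every solution stays in a compact set and exists for all $t\ge0$. Its limit set $\mathcal A$ is compact and invariant, and $L$ is constant on it. By (7), $m=0$ on $\mathcal A$, so $\Omega-1=q\in\ker M$ there.

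Suppose first that $s_1>1$. Then $\Omega=1$ and $v=r$ on $\mathcal A$. Equation (3) gives $S(v-1)=0$, so $\mathcal A$ is the fixed point.

Next take a network with $s_1=1$. Along every orbit in $\mathcal A$,

$$
\Omega=1+\alpha(t)\varphi,\qquad\dot\theta=-\alpha(t)\varphi
$$

for a scalar function $\alpha$.

If the network is not proportional, choose a point of $\mathcal A$ where $\theta_1$ is largest. There $\alpha=0$, $v=r$, $\dot r=0$ and $\dot v=\dot\alpha\varphi r$. Equation (3) reads $\dot\alpha\varphi=-bS(r-1)$, so $r=1-\dot\alpha\varphi/b$. The time derivative of (3) at the same point gives

$$
\ddot\alpha\varphi-\dot\alpha^2\varphi^2=-bM\dot v=\dot\alpha^2M(\varphi^2).
$$

Hence $\ddot\alpha\varphi=\dot\alpha^2S(\varphi^2)$. Applying $S^{-1}$ yields $\ddot\alpha\varphi=\dot\alpha^2\varphi^2$. As $\varphi$ is positive and not constant, $\dot\alpha=0$. The chosen point is therefore the fixed point, and $L=0$ on all of $\mathcal A$.

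If the network is proportional, the differences $\theta_i-\theta_j$ are constant along each orbit in $\mathcal A$. The vector $z+u$ is bounded there and has derivative $r-1$. So every $1/\theta_i$ has time average 1, which forces $\theta_i=\theta_j$. Thus $\mathcal A$ lies in the synchronous plane, where all blocks have the same $v$ and $\theta$. This plane is invariant and carries the dynamics of one block. On it $L=bh(\theta)+h(\Omega)$, and each positive level set is a single periodic orbit.

This completes the proof of our first result.

**Theorem 1.** *Let $N$ and the loads be arbitrary.*

*(a) For any symmetric $K$ with $s_1>1$, uniform motion is globally asymptotically stable.*

*(b) The same holds at $s_1=1$ for every network that is not proportional.*

*(c) In a proportional network with $s_1=1$, every solution tends either to uniform motion or to one synchronous periodic orbit.*

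## 4 The Hopf bifurcation

In this section and the next, $S$, $M$, $s_j$ and $\psi_j$ refer to a fixed network with $s_1=1$. We multiply all its springs by $1-\delta$, so that (2) holds with $(1-\delta)S$ in place of $S$. By (4), one pair of eigenvalues has real part $b\delta/2$ and crosses the imaginary axis at $\pm i\omega$, where $\omega=\sqrt b$. The other eigenvalues stay in the left half-plane for small $\delta$.

In a proportional network the synchronous plane is a centre manifold. For $\delta>0$ every nonconstant solution in it has unbounded velocity [4]. No small cycle appears, and the direct transition of [7] persists for every $N$.

For a general network, (7) lets us find the cubic Hopf coefficient from a second-order calculation. At $\delta=0$, choose normal form coordinates on the centre manifold such that

$$
\dot\rho=\ell\rho^3+O(\rho^4),\qquad\dot\vartheta=\omega+O(\rho^2),
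$$

$$
\xi:=\theta-1=\xi_1+\xi_2+O(\rho^3),\qquad \xi_1=\rho\varphi\cos\vartheta .
$$

The term $\xi_2$ is of order $\rho^2$ and contains the harmonics 0 and 2. Substitute $\Omega=1-\dot\xi$ and $v=(1-\dot\xi)/(1+\xi)$ in (3). Since $\ddot\xi_1=-b\xi_1$ to leading order, the second-order terms give

$$
\ddot\xi_2+bM\dot\xi_2+bS\xi_2=bS(\xi_1^2+\xi_1\dot\xi_1)
=\frac{b\rho^2}2S(\varphi^2)\Big[1+\operatorname{Re}\big((1+i\omega)e^{2i\vartheta}\big)\Big].
$$

So the second harmonic of $\langle\psi_j\xi_2\rangle$ is $\operatorname{Re}(a_je^{2i\vartheta})$, where

$$
a_j=\frac{\rho^2}{2}\,\frac{\langle\varphi^2\psi_j\rangle\,s_j(1+i\omega)}{s_j-4+2i\omega(s_j-1)}. \tag{8}
$$

To first order $q$ is parallel to $\varphi$, so $m=O(\rho^2)$. From $\Omega=pe^m$ we then have $Sq=-\dot\xi+O(\rho^3)$. As $M\varphi=0$,

$$
\mathcal D=\langle qMq\rangle+\langle m^2\rangle+O(\rho^5)
=\langle\dot\xi_2\,MS^{-1}\dot\xi_2\rangle+O(\rho^5).
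$$

The average of the leading term over $\vartheta$ is $2b\sum_j|a_j|^2(s_j-1)/s_j$.

On the other hand, $L=b\rho^2/2+\rho^3L_3(\vartheta)+\rho^4L_4(\vartheta)+O(\rho^5)$. The coefficient of $\rho^4$ in $\dot L$ is $b\ell+\omega L_4'$, whose average is $b\ell$. Comparing with (7) and using (8), we find

$$
\ell=-\frac{b(1+b)}2\,\Gamma,\qquad
\Gamma=\sum_{j\ge2}\frac{s_j(s_j-1)\,\langle\varphi^2\psi_j\rangle^2}{(s_j-4)^2+4b(s_j-1)^2}. \tag{9}
$$

All terms of $\Gamma$ are nonnegative. They all vanish exactly when $\varphi^2$ is parallel to $\varphi$, that is, when the network is proportional. For example, two equally loaded blocks give $\langle\varphi^2\psi_2\rangle^2=\varphi_1^2\varphi_2^2(\varphi_1-\varphi_2)^2/4$, which is positive whenever their driving springs differ.

For $\Gamma>0$ the supercritical Hopf theorem and the reduction principle apply [13, Chs. 3 and 5]. They give a neighbourhood $\mathcal U$ of the fixed point, independent of small $\delta>0$, that contains exactly one cycle. The cycle is asymptotically stable, and every solution that stays in $\mathcal U$ tends to it or to the fixed point.

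To leading order the radius of the cycle satisfies $b\delta/2+\ell\rho^2=0$. The velocity perturbation $-\xi_1-\dot\xi_1$ has amplitude $\rho\sqrt{1+b}\,\varphi$. With a suitable origin of time, the cycle is therefore

$$
v_i(t)=1+\varphi_i\sqrt{\delta/\Gamma}\,\cos\omega_\delta t+O(\delta),\qquad\omega_\delta=\sqrt b+O(\delta). \tag{10}
$$

## 5 Large perturbations past the transition

We now show that, in a network that is not proportional, every solution ends in $\mathcal U$ when $\delta$ is small. The main step is the following claim.

*There are $R_0,\delta_0>0$ such that, for $0\le\delta\le\delta_0$, every solution visits the ball $|(\ln v,\ln\theta)|\le R_0$.*

We rescale large solutions, as in the fluid limit method of queueing theory [14]. Introduce a new time $\sigma$ by

$$
d\sigma=\Big(1+\sum_iv_i+\sum_ir_i\Big)dt .
$$

In this time $X=(\ln v,\ln\theta)$ has bounded speed, so it exists for all $\sigma\ge0$.

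If the claim fails, there are $\delta_n\to0$ and solutions $X_n$ with $R_n=\inf_{\sigma\ge0}|X_n(\sigma)|\to\infty$. Shift time so that $|X_n(0)|\le2R_n$. A subsequence of $X_n(R_n\sigma)/R_n$ converges locally uniformly to a Lipschitz function $(Y,Z)$ on $[0,\infty)$, with

$$
|(Y,Z)(\sigma)|\ge1\quad\text{for all }\sigma. \tag{11}
$$

We may also assume that the fractions $(1,v,r)/(1+\sum v_i+\sum r_i)$ converge weakly-$*$ to nonnegative functions $(\tau,\bar v,\bar r)$, whose components sum to 1.

Put $H=Y+Z$, and define $U$ by $H+bZ=-bSU$. With primes denoting $d/d\sigma$, the limit of (3) is

$$
Z'=\bar r-\bar v,\qquad H'=b[\tau-\bar r-M(\bar v-\tau)],\qquad U'=\bar v-\tau. \tag{12}
$$

Let $\Lambda=\max_i\max(0,Y_i,-Z_i)$. A fraction whose rescaled logarithm is below the maximum is exponentially small. Hence

$$
\tau>0\Rightarrow\Lambda=0,\qquad\bar v_i>0\Rightarrow Y_i=\Lambda,\qquad\bar r_i>0\Rightarrow-Z_i=\Lambda. \tag{13}
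$$

Statements about rates and derivatives hold almost everywhere. We use the fact that two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. The constants $c,C>0$ depend only on $b$ and the network. We write $x^\pm=\max(\pm x,0)$.

*Step 1: two monotone quantities.* Define

$$
Q=\max(0,Z,H),\qquad F=\langle\varphi Q\rangle,\qquad G=\langle\varphi Z^+\rangle\le F.
$$

Where $Z_i>0$ we have $\bar r_i=0$ and $Z_i'=-\bar v_i$. So each $Z_i^+$ is nonincreasing, and so is $G$. Where $\Lambda=0$ we have $Y\le0\le Z$ and $F=G$.

Where $\Lambda>0$ we have $\tau=0$. Let $P=\{i:Y_i>0,\ H_i\ge0\}$. For $i\in P$, $Q_i=H_i$, so $Q_i'=-b\bar r_i-b(M\bar v)_i$. For $i\notin P$, (13) gives $\bar v_i=0$. Also $Q_i=Z_i^+$, so $Q_i'=0$. Moreover $(M\bar v)_i\le0$, because the off-diagonal entries of $M$ are nonpositive. Since $\langle\varphi M\bar v\rangle=0$,

$$
F'=-b\sum_{i\in P}w_i\varphi_i\bar r_i-b\sum_{i\notin P}w_i\varphi_i\,|(M\bar v)_i| .
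$$

Thus $F$ is nonincreasing on $[0,\infty)$, and on $\{\Lambda>0\}$

$$
|Q'+bM\bar v|\le C|F'|,\qquad b\bar r_i\le(H_i^-)'+C|F'|. \tag{14}
$$

The second inequality follows from (12) if $H_i<0$. If $H_i\ge0$ and $\bar r_i>0$, it holds because (13) then gives $i\in P$.

*Step 2: the slip on $\{\Lambda>0\}$ is finite.* Take a component of this set with left endpoint $\sigma_0$, and any $\sigma_1$ in it. Put

$$
\Delta=F(\sigma_0)-G(\sigma_1)+\Lambda(\sigma_0).
$$

On $[\sigma_0,\sigma_1]$ we have $\int|F'|\le\Delta$. The vector $Q-Z^+(\sigma_1)$ is nonnegative there, and its scalar product with $\varphi$ is at most $\Delta$. Hence $Q$ varies by $O(\Delta)$. As $\ker M$ is spanned by $\varphi$, (14) gives

$$
\int_{\mathcal T}\bar v\,d\sigma=\kappa_{\mathcal T}\,\varphi+O(\Delta) \tag{15}
$$

on every subinterval $\mathcal T$, for some number $\kappa_{\mathcal T}$. In particular, if one component of $\bar v$ vanishes on $\mathcal T$, the whole integral is $O(\Delta)$.

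Since the network is not proportional, we can choose $i,j$ with $\varphi_i>\varphi_j$. Let $\sigma_2$ be the last time in $[\sigma_0,\sigma_1]$ with $Y_i=\Lambda$. Let $\sigma_3$ be the last time in $[\sigma_0,\sigma_2]$ with $Y_j=\Lambda$. In either case take $\sigma_0$ if there is no such time. By (13) and (15), $\int_{\sigma_3}^{\sigma_1}\bar v=O(\Delta)$.

Suppose $\sigma_3>\sigma_0$. Then $H_i(\sigma_2)\ge0$, so (14) gives $\int_{\sigma_0}^{\sigma_2}\bar r_i\le C\Delta$. The vector $J=Q-Z=\max(-Z,0,Y)$ satisfies

$$
0\le J\le\Lambda,\qquad J(\sigma_0)\le\Delta,\qquad J'=Q'+\bar v-\bar r .
$$

With $\kappa=\kappa_{[\sigma_0,\sigma_3]}$ we get

$$
\kappa\varphi_i-C\Delta\le J_i(\sigma_3)\le\Lambda(\sigma_3)=J_j(\sigma_3)\le\kappa\varphi_j+C\Delta .
$$

So $\kappa\le C\Delta$. In all cases $\int_{\sigma_0}^{\sigma_1}\bar v=O(\Delta)$.

If $\sigma_0>0$, then $\Lambda(\sigma_0)=0$ and $\Delta=G(\sigma_0)-G(\sigma_1)$. These decrements are summable over the components. Therefore $\bar v$ is integrable on $\{\Lambda>0\}$.

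The same is true of $\bar r=\bar v+Z'$, because $Z$ is bounded above and $Z'=(Z^+)'$ is integrable on $\{\Lambda=0\}$. On $\{\Lambda>0\}$ the components of $\bar v$ and $\bar r$ sum to 1, so this set has finite measure.

*Step 3: the set $\{\Lambda=0\}$.* Let $\mathcal I=\{i:Y_i=0\}$. For $i\notin\mathcal I$ we have $U_i'=-\tau\le0$. For $i\in\mathcal I$ we have $Y_i'=0$, and so

$$
\sum_{j\in\mathcal I}S_{ij}U_j'\le(SU')_i=-\frac{1+b}{b}Z_i' .
$$

Principal submatrices of $K$ are positive definite with nonpositive off-diagonal entries, so their inverses have nonnegative entries. It follows that $U_i'\le C|Z'|$ for all $i$. By (12), $\bar v$ and $\bar r$ are then at most $\tau+C|Z'|$, whence $1\le C(\tau+|Z'|)$.

By (11), some index has $Y_i<0$ or $Z_i>0$. For that index $U_i'\le-\tau+|Z'|$. Combining these inequalities,

$$
\langle\varphi U\rangle'\le-c+C|Z'|\quad\text{on }\{\Lambda=0\}.
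$$

Here $|Z'|$ is integrable, and the complementary set has finite measure. Hence $\langle\varphi U\rangle\to-\infty$. But

$$
b\langle\varphi U\rangle=-\langle\varphi(H+bZ)\rangle\ge-(1+b)F(0).
$$

This contradiction proves the claim.

It remains to pass from the ball to $\mathcal U$. Let $L$ be the function (6) of the critical network. Choose $\varepsilon>0$ with $\{L\le2\varepsilon\}\subset\mathcal U$, and a compact set $\mathcal K$ containing this set and the ball. By Theorem 1(b) and Dini's theorem, the flow at $\delta=0$ maps $\mathcal K$ into $\{L\le\varepsilon/2\}$ at some time $T$.

By continuous dependence, for small $\delta$ the time-$T$ map sends $\mathcal K$ into $\{L\le\varepsilon\}$. Solutions starting in the latter set also keep $L\le2\varepsilon$ during $[0,T]$. Iterating, we see that every solution eventually stays in $\mathcal U$. Together with Section 4, this proves our second result.

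**Theorem 2.** *Take a network with $s_1=1$ that is not proportional, and multiply its springs by $1-\delta$. There is $\delta_0>0$ such that, for $0<\delta<\delta_0$, every solution exists for all $t\ge0$ and has bounded velocity. Every solution outside the $(2N-2)$-dimensional stable manifold of uniform motion tends to the cycle (10), with $\Gamma>0$ given by (9).*

## 6 The case of a continuous interface

Consider a patch $\Pi$ between two elastic half-spaces, with the rest of the interface sliding at velocity $V$, as in [8]. We take $\Pi$ to be a bounded Lipschitz domain in $\mathbb R^d$, $d=1$ or $2$, with zero Poisson ratio when $d=2$. Equations (2) and (3) hold with

$$
S=\frac{\mu'D_0}{(B-A)W}\,(-\nabla^2)^{1/2},
$$

acting on functions that vanish outside $\Pi$. Here $W$ is the normal stress and $\mu'$ is the effective modulus, equal to half the shear modulus in antiplane slip. Now $\langle\cdot\rangle$ is the mean over $\Pi$. We assume that the least eigenvalue satisfies $s_1>1$.

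The operator $S$ is defined by the form

$$
\int g\,Sf=\frac12\iint\big(f(x)-f(x')\big)\big(g(x)-g(x')\big)\,k(x-x')\,dx\,dx',\qquad k(x)=\text{const}\cdot|x|^{-d-1}.
$$

Its form domain $\mathcal H$ consists of the functions in $H^{1/2}(\mathbb R^d)$ vanishing outside $\Pi$, and embeds compactly in $L^2$. The semigroup $e^{-tS}$ has a nonnegative kernel dominated by the Poisson kernel [15]. Hence the eigenfunctions are bounded and $0\le e^{-tS}1\le Ce^{-s_1t}$. It follows that $M^{-1}1$ is bounded and nonnegative, and that $S^{-1}$ is bounded on $L^1$.

Put $f=v-1$. The equations can be written as

$$
\partial_t\ln v+bSf=(1+b)(v-r),\qquad\partial_t\theta=1-v\theta. \tag{16}
$$

We allow any initial data with $\ln v,\ln\theta\in L^\infty$ and $f\in\mathcal H$. On each compact time interval, a solution is required to have bounded $\ln v$ and $\ln\theta$, and square integrable $\partial_tf$ and $Sf$.

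We need an inequality of Kato type, obtained by splitting the kernel as in [16]. For each $\gamma\ge0$ there is $C_\gamma$, with $C_0=0$, such that

$$
\int_{\{g>c\}}bSg\ \ge\int_{\{g>c\}}\big(\gamma g-C_\gamma\|g\|_1\big)\qquad(c\ge0,\ g\in\operatorname{dom}S). \tag{17}
$$

To prove it, test $Sg$ with $\min(1,n(g-c)^+)$. The integrand of the form is nonnegative, which settles $\gamma=0$ as $n\to\infty$. For $\gamma>0$, first replace $k$ by the smaller kernel $k_\varepsilon=k\mathbf 1_{|x|>\varepsilon}$ with $b\|k_\varepsilon\|_1=\gamma$. The same limit gives (17) with $C_\gamma=b\|k_\varepsilon\|_\infty$.

*Step 1: local solutions.* Choose $n$ so that the initial $v,\theta$ lie in $[2/n,n/2]$. Let $\hat v$ be the point of $[1/n,n]$ nearest to $v$, and put $\ln_nv=\int_1^vds/\hat s$. In (16), replace $\ln v$ by $\ln_nv$, and replace $v$ by $\hat v$ on the right-hand sides. Then $\theta$ stays in $[1/n,n]$, and the source in the first equation is bounded by $(1+b)n$.

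Apply Galerkin's method to $f$ in the eigenfunctions of $S$, solving for $\theta$ pointwise. Testing with $\partial_tf$ bounds $f$ in $H^1(0,1;L^2)\cap L^\infty(0,1;\mathcal H)$. A subsequence converges in $C([0,1];L^2)$, and so does the corresponding $\theta$. The limit solves the modified equations, which show that $Sf$ is square integrable.

By (17) with $\gamma=0$, the integrals of $(\pm\ln_nv-\ln(n/2)-(1+b)nt)^+$ do not increase. So the modification is inactive for a positive time depending only on $n$ and $b$.

For two solutions, (17) with $\gamma=c=0$ and $g=\pm(v_1-v_2)$ gives a Gronwall inequality for $\|\ln v_1-\ln v_2\|_1+\|\theta_1-\theta_2\|_1$. The solution is therefore unique. It continues as long as $\ln v$ and $\ln\theta$ remain bounded.

*Step 2: the Lyapunov function.* Let $a=\|\eta\|_\infty$, and solve $\ln_np+Mq=\eta$ for $q=p-1$. Since $s_1>1$, this amounts to minimizing a strictly convex coercive functional on $\mathcal H$.

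Put $g=q-aM^{-1}1$. On $\{g>0\}$ we have $Mg<0$, whereas $\int g^+Mg\ge(s_1-1)\|g^+\|_2^2$. Thus $q\le aM^{-1}1$. For $n>e^{a+2}$, on $\{p<e^{-a-2}\}$ we have $Sq=\eta+q-\ln_np>1$. This set is null, by (17) applied to $-q$ with $\gamma=0$.

For large $n$ we have therefore solved (5), with $p$ bounded above and away from zero. Monotonicity gives $(s_1-1)\|q_1-q_2\|_2\le\|\eta_1-\eta_2\|_2$. Along a solution, $p$, $\ln p$ and $m=\eta-\ln p$ thus have square integrable time derivatives. The calculation of Section 3 is justified, and (7) holds.

Since $L$ does not increase, $q$, $h(p)$ and $z$ are bounded in $L^1$, uniformly in time. Equation (5) can be written $\eta=Sq-h(p)$. Then (2) gives

$$
bu=-q+S^{-1}\big(h(p)-bz\big),\qquad\text{so}\qquad\|u(t)\|_1\le C. \tag{18}
$$

From here on, constants may depend on the initial data. As $|f|\le f+2$ and $\partial_tu=f$,

$$
\int_{t_1}^{t_2}\|f\|_1\,dt\le C(1+t_2-t_1). \tag{19}
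$$

*Step 3: global existence.* For $\gamma>1+b$, define $v_+(t)\ge1$ by

$$
\frac{d}{dt}\ln v_+=\gamma+C_\gamma\|f\|_1-(\gamma-1-b)v_+,\qquad v_+(0)=\max(1,\sup v(0)). \tag{20}
$$

By (16) and (17), $\int(\ln v-\ln v_+)^+$ does not increase, so $v\le v_+$. The function $\chi=1/v_+$ obeys the linear equation

$$
\dot\chi=\gamma-1-b-(\gamma+C_\gamma\|f\|_1)\chi .
$$

By (19) and variation of constants, $\chi$ has a positive lower bound. Hence $v$ is uniformly bounded. Since $\partial_tr=r(v-r)$, also $r\le R$ for some constant $R$.

In the same way $v\ge v_-$, where $v_-(t)\le1$ solves

$$
\frac d{dt}\ln v_-=\gamma-(1+b)R-C_\gamma\|f\|_1-\gamma v_-,\qquad v_-(0)=\min(1,\inf v(0)). \tag{21}
$$

This function stays away from zero on bounded time intervals. Finally, $\partial_t\theta\le1$. By Step 1, the solution is global.

*Step 4: convergence.* By (7), $\int_0^\infty\mathcal D\,dt<\infty$. We have $\Omega-1=q+p(e^m-1)$, and $|e^m-1|\le\varepsilon+C(\varepsilon)E(m)$ for every $\varepsilon>0$. Therefore

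$$
\|\Omega-1\|_1\le C\big(\mathcal D^{1/2}+\varepsilon+C(\varepsilon)\mathcal D\big).
$$

So $\int_t^{t+T}\|\Omega-1\|_1\to0$ as $t\to\infty$, for each fixed $T$. Since $v-r=r(\Omega-1)$ and $\partial_tr=r^2(\Omega-1)$, we obtain

$$
u(t+T)-u(t)=T\,(r(t)-1)+o(1)\quad\text{in }L^1 .
$$

By (18), $\limsup\|r-1\|_1\le2C/T$ for every $T$. Hence $r\to1$ in $L^1$, and $\int_t^{t+1}\|f\|_1\to0$.

For large $\gamma$, the linear equations for $1/v_\pm$ now give

$$
v_+\to\frac{\gamma}{\gamma-1-b},\qquad v_-\to1-\frac{(1+b)R}{\gamma}.
$$

Letting $\gamma\to\infty$ with $R$ fixed shows that $v\to1$ uniformly. The second equation of (16) then gives $\theta\to1$ uniformly. This completes the proof of our last result.

**Theorem 3.** *Let $s_1>1$. For all initial data with $\ln v,\ln\theta\in L^\infty(\Pi)$ and $v-1\in\mathcal H$, Eqs. (16) have a unique global solution, and $\|v-1\|_\infty+\|\theta-1\|_\infty\to0$ as $t\to\infty$.*

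By (4), the threshold cannot be lowered. For an interval, the known eigenvalue [6,17] turns the condition $s_1>1$ into a half-length smaller than $1.1577\ldots\,\mu'D_0/[(B-A)W]$.

## 7 Conclusions

The linear threshold of the Rice-Ruina model is also its threshold of global stability, for any number of blocks and for a continuous patch. When the driving springs are proportional to the loads, this threshold depends neither on the number of blocks nor on the springs between them. This answers the question of [7] for perturbations of any size. At the threshold, such networks synchronize from every initial state.

The direct passage to stick-slip does not survive any departure from proportionality. Already for two equally loaded blocks with different driving springs, there is an interval of stiffness in which almost every motion ends in a small oscillation. This gives a rigorous discrete counterpart of the slow slip regime found in simulations [12].

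Our proofs assume the aging law, negligible inertia, and common values of $A$, $B$ and $D_0$. The width $\delta_0$ in Theorem 2 comes from a compactness argument and is not explicit. We have not determined whether velocities remain bounded all the way to the onset of self-similar blow-up, or whether Theorem 2 extends to the continuous patch.
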